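\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Example}{Example}[section]

\title{Exact asymptotics of the largest tail of a martingale\\ with Weibullian increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{S_k\}$ be a martingale whose increments $X_i$ have marginal tails bounded by a given tail of Weibull type, with no restriction on their conditional tails. We find the exact asymptotics of the supremum of $\pr(\max_{k\le n}S_k\ge u\sqrt n)$ over all such martingales, together with an upper bound of the same order that holds for all $n$ and $u$. For instance, if $\pr(|X_i|>t)\le e^{-t}$, then the largest possible value of $\pr(S_n\ge nx)$ is equivalent to $2e^{-3/4}\exp(-(3x^2n/2)^{1/3})$. As an application, we obtain the optimal constant in the exponent of the inequalities of Lesigne--Voln\'y and Fan--Grama--Liu, and show that a stationary ergodic sequence attains it.
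\end{abstract}

\section{Introduction}

Let $S_k=X_1+\dots+X_k$ be a martingale. A basic question in the theory of large deviations is how large
\begin{equation}\label{main}
\pr\Bigl(\max_{k\le n}S_k\ge u\sqrt n\Bigr)
\end{equation}
can be if one only knows the size of the individual increments. For $|X_i|\le1$, the Azuma--Hoeffding inequality bounds (\ref{main}) by $\exp(-u^2/2)$, and the simple random walk shows that the constant $1/2$ cannot be improved.

For unbounded increments, the classical result is due to Lesigne and Voln\'y \cite{LV}. They proved that $\sup_i\E e^{|X_i|}<\infty$ implies
\begin{equation}\label{LV}
\pr(S_n\ge n)=O\bigl(\exp(-cn^{1/3})\bigr)
\end{equation}
for some $c>0$, and that the power $1/3$ is best possible. Fan, Grama and Liu \cite{FGL} treated supermartingales with $\sup_i\E\exp(|X_i|^\alpha)<\infty$, $\alpha>0$, and bounded (\ref{main}) by a constant multiple of $\exp(-(u/4)^{2\alpha/(\alpha+2)})$; see \cite{Li,OS} for related results. These inequalities involve marginal distributions only, which makes them easy to apply, for example to directed polymers \cite{CSY} and iterated random functions \cite{DF}. Under conditional moment assumptions the situation is different, and one recovers the bounds known for independent summands \cite{LW,SL}.

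The above results identify the power of $u$ in the exponent. To the best of our knowledge, the constant in front of it has not been determined. For $\alpha=1$, the bound of \cite{FGL} gives $c=0.39\ldots$ in (\ref{LV}), and Rio's moment inequality \cite{Rio}, combined with Markov's inequality, gives $c=\frac32e^{-1/3}=1.07\ldots$\,. The lower bounds in \cite{FGL,OS} come from a random walk multiplied by a single Weibullian factor, and examples of this kind lead only to $c\le3/2$.

In this paper, we solve the underlying extremal problem up to a factor $1+o(1)$. Theorem \ref{th.main} shows that the supremum of (\ref{main}) over martingales with a prescribed bound on the marginal tails behaves like twice the tail of one distribution, which is defined by a boundary value problem. It also gives an inequality of the same order for all $n$ and $u$. In Corollary \ref{cor.exact}, we compute all the constants for Weibullian tails. The asymptotically extremal martingales choose the size of each step according to the current rank of $S_k$ in its own distribution.

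Section \ref{s.mom} deals with exponential moments. It turns out that the best constant in (\ref{LV}) is $c=(3/2)^{1/3}=1.14\ldots$\,. In Section \ref{s.stat}, we show that stationarity and ergodicity do not improve it.

\section{Notation and preliminary results}\label{s.prel}

For a non-negative random variable $\xi$, let $\calM_n(\xi)$ be the class of all martingales $(S_k,\calF_k)_{0\le k\le n}$ with $S_0=0$ whose increments $X_i=S_i-S_{i-1}$ satisfy
\begin{equation}\label{dom}
\pr(|X_i|>t)\le\pr(\xi>t),\qquad t\ge0,\quad 1\le i\le n.
\end{equation}
We study
\[
\Pi_n(u):=\sup_{S\in\calM_n(\xi)}\pr\Bigl(\max_{k\le n}S_k\ge u\sqrt n\Bigr)=\sup_{S\in\calM_n(\xi)}\pr(S_n\ge u\sqrt n).
\]
The two suprema agree because stopping preserves (\ref{dom}).

Throughout, $H$ is a standard exponential random variable, $\calN$ is a standard normal one, and $\Psi(z)=\pr(\calN>z)$. The letters $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ stand for independent symmetric signs. The positive constants $c,C$ may change from line to line.

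We suppose that there is a function $q:[0,\infty)\to(0,\infty)$ such that:
\begin{itemize}
\item[(A1)] $q\in C^3([0,\infty))$ is non-decreasing and $q'/q$, $q''/q$, $q'''/q$ are bounded;
\item[(A2)] $hq'(h)/q(h)\to1/\alpha$ as $h\to\infty$, for some $\alpha\in(0,\infty)$;
\item[(A3)] $\pr(\xi>t)\sim\pr(q(H)>t)$ as $t\to\infty$.
\end{itemize}
These conditions cover the Weibullian tails $\pr(\xi>t)\sim Dt^\gamma\exp(-\beta t^\alpha)$ with $\alpha,\beta,D>0$ and $\gamma\in\R$. For such tails we write $\xi\in\calW(\alpha,\beta,\gamma,D)$, as in \cite{AD}.

Put
\[
V(h)=\int_0^hq^2(s)\,ds,\qquad \kappa=\frac{\alpha+2}{4},
\]
and define $I(u)$ by $V(I(u))=u^2/2$. By (A2), $q$ is regularly varying with index $1/\alpha$, and $V(h)\sim\frac{\alpha}{\alpha+2}hq^2(h)$. The following lemma introduces the extremal distribution.

\begin{Lemma}\label{l.profile}
Let $q$ satisfy \textup{(A1)--(A2)} and let $a\ge0$. There is an increasing bijection $y:(a,\infty)\to\R$ of class $C^4$ such that $\E y(a+H)=0$, the function $m(h):=\E y(h+H)$ is positive, and
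\begin{equation}\label{ode}
y'=q^2/m,\qquad m'=m-y.
\end{equation}
As $h\to\infty$, we have $y^2\sim m^2\sim2V$, $m'/m=O(1/h)$ and
\begin{equation}\label{shift}
I(y(h))=h-\kappa+o(1).
\end{equation}
\end{Lemma}

We prove this lemma in Section \ref{s.profile}. We write $Y=y(H)$, where $y$ corresponds to $a=0$. Thus $Y$ is centered and $\pr(Y>u)\sim e^{-\kappa}e^{-I(u)}$ as $u\to\infty$.

\section{Main results}\label{s.main}

We first state the result for a general $q$, and then specialize it to Weibullian tails.

\begin{Theorem}\label{th.main}
Let $\xi$ satisfy \textup{(A1)--(A3)}.
\begin{itemize}
\item[\textup{(i)}] There is a constant $C$ such that
\[
\Pi_n(u)\le Ce^{-I(u)}\qquad\text{for all } n\ge1,\ u>0.
\]
The same bound for \textup{(\ref{main})} holds for supermartingales satisfying \textup{(\ref{dom})}.
\item[\textup{(ii)}] If $n,u\to\infty$ and $I(u)^2\log n=o(n)$, then
\[
\Pi_n(u)=2\,\pr(Y>u)\bigl(1+o(1)\bigr)=2e^{-(\alpha+2)/4}\,e^{-I(u)}\bigl(1+o(1)\bigr).
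\]
\item[\textup{(iii)}] If $n,u\to\infty$ and $I(u)\log n=o(n)$, then $\log\Pi_n(u)=-I(u)(1+o(1))$.
\end{itemize}
\end{Theorem}

Section \ref{s.thmain} contains the proof.

\begin{Rem}
The upper bounds rest on a comparison of $\E(S_n-k)_+^2$ with $\E(\sqrt nY-k)_+^2$ (Lemma \ref{l.comp}). The use of such test functions comes from the work of Bentkus \cite{Ben} and Pinelis \cite{Pin} on Hoeffding-type inequalities. Equations (\ref{ode}) say that $q^2(H)$ is the Stein kernel of $Y$ \cite{Ste}. The martingales in the lower bound are discrete analogues of rank-based diffusions; see \cite{JR} for such processes and their relation to nonlinear parabolic equations.
\end{Rem}

\begin{Corollary}\label{cor.exact}
Let $\xi\in\calW(\alpha,\beta,\gamma,D)$ and
\begin{align*}
\ta&=\frac{2\alpha}{\alpha+2},&
\tb&=\beta^{2/(\alpha+2)}\Bigl(\frac{\alpha+2}{2\alpha}\Bigr)^{\alpha/(\alpha+2)},\\
\widetilde\gamma&=\frac{2\gamma}{\alpha+2},&
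\widetilde D&=2D\,e^{-(\alpha+2+2\gamma)/4}\Bigl(\frac{\alpha+2}{2\alpha\beta}\Bigr)^{\gamma/(\alpha+2)}.
\end{align*}
Then $\Pi_n(u)\le Cu^{\widetilde\gamma}\exp(-\tb u^{\ta})$ for all $n,u\ge1$, and this bound also holds for supermartingales. If $n,u\to\infty$ and $u^{2\ta}\log n=o(n)$, then
\begin{equation}\label{exact}
\Pi_n(u)=\widetilde Du^{\widetilde\gamma}\exp(-\tb u^{\ta})\bigl(1+o(1)\bigr).
\end{equation}
If $n,u\to\infty$ and $u^{\ta}\log n=o(n)$, then $\log\Pi_n(u)\sim-\tb u^{\ta}$.
\end{Corollary}

The corollary is derived in Section \ref{s.cor}. The event $\{S_n\ge nx\}$ with fixed $x>0$ corresponds to $u=x\sqrt n$. It is covered by (\ref{exact}) when $\alpha<2$, and by the logarithmic asymptotics for every $\alpha$.

\begin{Example}
If $\pr(\xi>t)=e^{-t}$, then for each $x>0$, as $n\to\infty$,
\[
\sup_{S\in\calM_n(\xi)}\pr(S_n\ge nx)=2e^{-3/4}\exp\Bigl(-\bigl(\tfrac32x^2n\bigr)^{1/3}\Bigr)\bigl(1+o(1)\bigr).
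\]
If $\xi=|\calN|$, then $\Pi_n(u)\sim2^{5/4}(\pi eu)^{-1/2}\exp(-u/\sqrt2)$ whenever $n,u\to\infty$ and $u^2\log n=o(n)$.
\end{Example}

\begin{Rem}
For the martingale with increments $\xi\varepsilon_i$, used in \cite{FGL}, the law of $S_n/\sqrt n$ tends to that of $\xi\calN$ with independent factors. By the product lemma of Arendarczyk and D\c{e}bicki \cite[Lemma 2.1]{AD},
\[
\log\pr(\xi\calN>u)\sim-(1+\alpha/2)^{2/(\alpha+2)}\,\tb u^{\ta}.
\]
So this limit law misses the optimal exponent for every $\alpha$.
\end{Rem}

\section{The case of bounded exponential moments}\label{s.mom}

We now return to the setting of \cite{FGL,LV}. Fix $\alpha,\beta>0$ and $L>1$. Let $\Pi_n^*(u)$ be the supremum of (\ref{main}) over all martingales with $S_0=0$ and
\begin{equation}\label{mom}
\E\exp(\beta|X_i|^\alpha)\le L\qquad\text{for all } i.
\end{equation}

\begin{Theorem}\label{th.mom}
Let $\ta$ and $\tb$ be as in Corollary \ref{cor.exact}.
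\begin{itemize}
\item[\textup{(i)}] There is a constant $C$ such that $\Pi^*_n(u)\le C\exp(-\tb u^{\ta})$ for all $n\ge1$ and $u>0$. The bound also holds for supermartingales.
\item[\textup{(ii)}] If $n,u\to\infty$ and $u^{\ta}\log n=o(n)$, then $\log\Pi_n^*(u)\sim-\tb u^{\ta}$.
\item[\textup{(iii)}] If $n,u\to\infty$ and $u^{2\ta}\log n=o(n)$, then $\log\Pi_n^*(u)=-\tb u^{\ta}+O(\log u)$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Markov's inequality, (\ref{mom}) implies (\ref{dom}) with $\pr(\xi>t)=\min(1,L\exp(-\beta t^\alpha))$. Corollary \ref{cor.exact} with $\gamma=0$ gives (i).

For the lower bounds, take $\xi_0\in\calW(\alpha,\beta,-2\alpha,1)$, so that $\E\exp(\beta\xi_0^\alpha)<\infty$. Multiply $\xi_0$ by the indicator of an independent event of sufficiently small probability $D$. This gives
\begin{equation}\label{xi}
\xi\in\calW(\alpha,\beta,-2\alpha,D)\qquad\text{with}\qquad\E\exp(\beta\xi^\alpha)\le L.
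\end{equation}
Every member of $\calM_n(\xi)$ satisfies (\ref{mom}), and Corollary \ref{cor.exact} applies again.
\end{proof}

\begin{Rem}
Condition (\ref{mom}) is not of the form (\ref{dom}), and we do not identify the polynomial factor in $\Pi_n^*(u)$.
\end{Rem}

\section{Application to stationary sequences}\label{s.stat}

The martingales that approach the above suprema depend on $n$. On the logarithmic scale, a single stationary sequence is extremal for all large $n$ and all $x$.

\begin{Proposition}\label{p.stat}
For all $\alpha,\beta>0$ and $L>1$, there is a stationary ergodic sequence of martingale differences that satisfies \textup{(\ref{mom})} and
\[
\lim_{n\to\infty}n^{-\alpha/(\alpha+2)}\log\pr(S_n\ge nx)=-\tb x^{\ta}\qquad\text{for every } x>0.
\]
\end{Proposition}

\begin{proof}
By Theorem \ref{th.mom}(i), only the lower bound is needed. Take $\xi$ as in (\ref{xi}). For large $n$, let $S^{(n)}\in\calM_n(\xi)$ be the martingale of Lemma \ref{l.constr} below, with $\ell=n^{\alpha/(\alpha+2)}\log n$. For the remaining $n$, let $S^{(n)}=0$. For each $x>0$, estimate (\ref{loglower}) below applies with $u=x\sqrt n$ and yields
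\[
\pr(S_n^{(n)}\ge nx)\ge\exp\bigl(-\tb x^{\ta}n^{\alpha/(\alpha+2)}(1+o(1))\bigr).
\]

Divide $\mathbb Z$ into blocks by a stationary renewal process whose spacings equal $n$ with probability proportional to $n^{-3}$. Fill each block of length $n$ with the increments of an independent copy of $S^{(n)}$. The resulting sequence $(X_i)$ is stationary. It is ergodic, being a factor of a tower of integrable height over the i.i.d.\ sequence of blocks. It is a martingale difference sequence for the filtration generated by the whole renewal process and the past values. The law of $X_1$ is a mixture of laws satisfying (\ref{dom}), so (\ref{mom}) holds. Finally, $\{1,\dots,n\}$ is a block with probability $cn^{-3}$, whence $\pr(S_n\ge nx)\ge cn^{-3}\pr(S_n^{(n)}\ge nx)$.
\end{proof}

\section{Proofs}

It remains to prove Lemma \ref{l.profile}, Theorem \ref{th.main} and Corollary \ref{cor.exact}. By (A1) and (A2), we have $q(h+s)\le(1+s)^Cq(h)$ for $h,s\ge0$. This bound justifies dominated convergence in the expectations over $H$ below.

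\subsection{Proof of Lemma \ref{l.profile}}\label{s.profile}

We use the following case of the existence theorem in \cite{Tal}.

\begin{Lemma}[Taliaferro]
Let $\phi$ be positive and continuous on $(0,1)$, with $\int_0^1p(1-p)\phi(p)\,dp<\infty$. Then there is a positive $G\in C^2((0,1))$ such that $G''=-\phi/G$ and $G(0+)=G(1-)=0$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{l.profile}]
Take $\phi(p)=q^2(a-\log p)$ and set $y(h)=G'(e^{a-h})$. Since $G$ is concave and vanishes at both ends,
\[
m(h)=e^{h-a}G(e^{a-h})>0,\qquad\E y(a+H)=0.
\]
Differentiation gives (\ref{ode}). Hence $y$ and $m$ are increasing and of class $C^4$. If $y(a+)$ were finite, then $G(p)\le C(1-p)$ and $G''(p)\le-c/(1-p)$, which forces $G'(1-)=-\infty$. Thus $y(a+)=-\infty$.

Since $y$ is strictly increasing and $\E y(a+H)=0$, we have $y(h)>0$ for large $h$. There $(ym)'=q^2+ym'\ge q^2$, so that $m^2\ge ym\ge V-C$ and $q^2/m^2=O(1/h)$. Next,
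\[
m'(h)=\E\bigl(y(h+H)-y(h)\bigr)=\E\,\frac{q^2(h+H)}{m(h+H)}\le\frac{Cq^2(h)}{m(h)}.
\]
Therefore $m'/m=O(1/h)$ and $y=m-m'\sim m$. The same identity and dominated convergence now give $m'\sim q^2/m$. By (\ref{ode}),
\[
(y^2/2)'=q^2-q^2m'/m.
\]
This shows first that $y^2\sim2V\to\infty$. It then follows from (A2) that
\[
\frac{q^2m'}{m}\sim\frac{q^4}{2V}\sim\frac{(\alpha+2)q^2}{2\alpha h}\sim\kappa\,(q^2)'.
\]
Integrating and using $q\to\infty$, we obtain $y^2/2=V-(\kappa+o(1))q^2=V(h-\kappa+o(1))$, which is (\ref{shift}).
\end{proof}

\subsection{Proof of Theorem \ref{th.main}}\label{s.thmain}

We start with a reduction. Let $q_\xi$ be a non-decreasing function such that $q_\xi(H)$ has the law of $\xi$, and let $\delta>0$. By (A3), $q(h-\delta)\le q_\xi(h)\le q(h+\delta)$ for large $h$. Choose $q_\pm$ satisfying (A1)--(A2), with $q_\pm(h)=q(h\pm\delta)$ for large $h$ and $q_+\ge q_\xi$ everywhere. Since $q\to\infty$, the corresponding functions $I_\pm$ satisfy $I_\pm(u)=I(u)\mp\delta+o(1)$. As $\delta$ is arbitrary, it is enough to prove
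\begin{itemize}
\item the upper bounds for $\xi=q(H)$;
\item the lower bounds for $\xi=q_0(H)$, where $q_0=q\mathbf 1_{(a_0,\infty)}$ and $a_0\ge0$ is arbitrary.
\end{itemize}

Let $y$ be as in Lemma \ref{l.profile} and put $\theta=1/y'=m/q^2$. As $h\to\infty$,
\begin{equation}\label{theta}
\theta'/\theta=O(1/h),\qquad\theta y\sim\theta^2q^2\sim\frac{2\alpha h}{\alpha+2}.
\end{equation}
In particular, $y(h+r)=y(h)+r(1+o(1))/\theta(h)$ uniformly for bounded $r$. By (A1) and repeated differentiation of (\ref{ode}), on each half-line $[h_0,\infty)$ with $h_0>a$ we have
\begin{equation}\label{der}
|m^{(i)}|\le Cm,\qquad|y^{(i+1)}|\le Cy',\qquad i=1,2,3.
\end{equation}

For the upper bounds we take $a=0$. Whenever $v$ and $h$ occur together, they are related by $v=y(h)$, and $q,\theta$ are evaluated at $h$. Define
\begin{align*}
T(v)&=\pr(Y>v)=e^{-h},& d(v)&=\tfrac12\E(Y-v)_+^2,\\
Q(v)&=\E\bigl(q^2(H);\,Y>v\bigr),& R(h)&=\E\bigl(q^2(H)-q^2(h)\bigr)_+=Q(v)-q^2T(v).
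\end{align*}
The density of $Y$ is $f=\theta T$, and $Q'=-q^2f$. By (\ref{theta}), (A2) and the lack of memory of $H$, as $v\to\infty$,
\begin{equation}\label{tails}
d\sim\frac{T}{\theta^2},\qquad-d'\sim\frac T\theta,\qquad T''\sim\theta^2T,\qquad R\sim\frac{2q^2T}{\alpha h}\sim\frac{4d}{\alpha+2}.
\end{equation}
As a function of $v$, the quantity $g=q^2f=me^{-h}$ satisfies $g'=-vf=-vg/q^2$. Hence it has Gaussian decay at $-\infty$. Together with (\ref{theta}) and (\ref{tails}), this shows that
\begin{equation}\label{bdd}
vT'(v),\quad vQ'(v)\quad\text{and}\quad T''(v)\quad\text{are bounded on }\R.
\end{equation}
Integration by parts, using $g'=-vf$, gives $2d(v)-vd'(v)=\E Y(Y-v)_+=Q(v)$. Therefore the function $W(t,k):=\frac12\E(\sqrt tY-k)_+^2$, $t\ge0$, satisfies, for $t>0$,
\begin{equation}\label{W}
W(t,k)=t\,d(k/\sqrt t),\qquad\partial_tW=\tfrac12Q(k/\sqrt t),\qquad\partial_k^2W=T(k/\sqrt t).
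\end{equation}

The next three lemmas serve the upper bounds, and the two after them serve the lower bounds.

\begin{Lemma}\label{l.super}
For an integer $t\ge1$ and $k\in\R$, let $v=k/\sqrt t=y(h)$ and $b=q(h)$. Then
\[
\Delta:=\tfrac12\bigl(W(t-1,k+b)+W(t-1,k-b)+R(h)\bigr)-W(t,k)\le Ct^{-2}W(t,k),
\]
where $C$ does not depend on $t$ or $k$.
\end{Lemma}

\begin{proof}
Put $v_s=k/\sqrt s$. For $t\ge2$, Taylor's formula and (\ref{W}) give
\begin{equation}\label{taylor}
2\Delta=b^2\bigl(T(v_{t-1})-T(v)\bigr)+\frac{b^4T''(w)}{12(t-1)}+\int_{t-1}^t\bigl(Q(v)-Q(v_s)\bigr)\,ds
\end{equation}
for some $w$ with $|w-v_{t-1}|\le b/\sqrt{t-1}$.

Fix $v_0$ and suppose that $v\le v_0$, so that $b$ is bounded. Since $\partial_sv_s=-v_s/(2s)$, (\ref{bdd}) and (\ref{taylor}) give $\Delta\le C/t$ for $t\ge2$. For $t=1$ we have $2\Delta\le b^2+R(h)\le C$, because $W(0,k)\le W(1,k)$ and $\partial_kW(0,\cdot)$ is $1$-Lipschitz. As $W(t,k)\ge t\,d(v_0)$, the assertion holds for $v\le v_0$.

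It remains to show that $\Delta\le0$ for all $t$ when $v$ is large. If this fails, there is a sequence of pairs $(t,k)$ along which $\Delta>0$, $v\to\infty$ and $\rho:=\theta b/\sqrt t\to\rho_0\in[0,\infty]$. By (\ref{theta}), $t\rho^2\sim\theta v\to\infty$.

\emph{Case $\rho_0=0$.} Here $t\to\infty$, and the points $w$ and $v_s$, $s\in[t-1,t]$, are within $o(1/\theta)$ of $v$. Hence, uniformly in $s$,
\[
\partial_sT(v_s)\sim\tfrac12\rho^2T(v),\qquad\partial_sQ(v_s)\sim\tfrac12b^2\rho^2T(v),\qquad T''(w)\sim\theta^2T(v).
\]
By (\ref{taylor}), $2\Delta=b^2\rho^2T(v)\bigl(-\frac12+\frac1{12}+\frac14+o(1)\bigr)<0$.

In the other two cases, we use the relation
\begin{equation}\label{RW}
\frac{R(h)}{2W(t,k)}=\frac{2+o(1)}{(\alpha+2)t},
\end{equation}
which follows from (\ref{tails}), and, for $t\ge2$, the identity
\begin{equation}\label{disp}
\theta\Bigl(\frac{k\pm b}{\sqrt{t-1}}-v\Bigr)=\sqrt{\frac t{t-1}}\Bigl(\theta v\bigl(1-\sqrt{1-1/t}\bigr)\pm\rho\Bigr).
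\end{equation}
Note also that $d$ is decreasing and that $d(v+r/\theta)/d(v)\to e^{-r}$ for fixed $r$.

\emph{Case $0<\rho_0<\infty$.} Again $t\to\infty$, and (\ref{disp}) tends to $\rho_0^2/2\pm\rho_0$. Thus
\[
\Delta/W(t,k)\to e^{-\rho_0^2/2}\cosh\rho_0-1<0.
\]

\emph{Case $\rho_0=\infty$.} For $t\ge2$, the right-hand side of (\ref{disp}) is at least $(\frac12+o(1))\rho^2-\rho\to\infty$, so $W(t-1,k\pm b)=o(W(t,k))$. For $t=1$, we have $W(0,k\pm b)=0$ because $b=o(v)$. By (\ref{RW}),
\[
\limsup\Delta/W(t,k)\le\frac2{\alpha+2}-1<0.
\]
Each case contradicts $\Delta>0$.
\end{proof}

\begin{Lemma}\label{l.comp}
Let $S$ be a supermartingale with $S_0=0$ that satisfies \textup{(\ref{dom})} for $\xi=q(H)$. Then, for all $k\in\R$ and all integers $s\ge0$,
\[
\tfrac12\E(S_n-k)_+^2\le e^{C/(s+1)}\,W(n+s,k),
\]
where $C$ depends only on $q$.
\end{Lemma}

\begin{proof}
Let $\psi(x)=\frac12(x-k)_+^2$ and $b>0$. Every second divided difference of $\psi$ lies in $[0,\frac12]$. So the remainder formula for linear interpolation at $x\pm b$ gives, for all $x,z\in\R$,
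\[
\psi(x+z)\le\frac{\psi(x+b)+\psi(x-b)}2+z\,\frac{\psi(x+b)-\psi(x-b)}{2b}+\frac{(z^2-b^2)_+}{2}.
\]
Take $x=S_{i-1}$, $z=X_i$ and $b=q(h)$. The coefficient of $z$ is non-negative and $\calF_{i-1}$-measurable. Thus $U_i(k):=\frac12\E(S_i-k)_+^2$ satisfies, for every $h>0$,
\[
U_i(k)\le\tfrac12\bigl(U_{i-1}(k+b)+U_{i-1}(k-b)+R(h)\bigr).
\]
By Jensen's inequality, $U_0\le W(s,\cdot)$. Induction with Lemma \ref{l.super} now gives
\[
U_n(k)\le W(n+s,k)\prod_{t=s+1}^{s+n}(1+Ct^{-2}).\qedhere
\]
\end{proof}

Part (a) of the next lemma modifies the truncation used in \cite{FGL,LV} so that centering does not increase the bound $b$.

\begin{Lemma}\label{l.trunc}
\textup{(a)} Let $\E X^2<\infty$, $\E(X|\calG)=0$ and $b>0$. Then $X=X'+X''$, where $\E(X'|\calG)=0$, $|X'|\le b$ and $\E(X'')^2\le2\E(X^2-b^2)_+$.

\textup{(b)} There are numbers $\omega_j\to0$ such that, for every martingale $M$ with $M_0=0$ and increments in $[-1,1]$, and every $z>0$,
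\[
\pr\Bigl(\max_{i\le j}M_i\ge z\sqrt j\Bigr)\le\min\bigl(2\Psi(z)+\omega_j,\ e^{-z^2/2}\bigr).
\]
\end{Lemma}

\begin{proof}
(a) Let $\bar X=\max(-b,\min(X,b))$ and $\mu=\E(\bar X|\calG)$, so that $|\mu|\le\E((|X|-b)_+|\calG)$. On $\{\mu>0\}$ put $X'=\bar X-\mu\bar X_+/\E(\bar X_+|\calG)$. On $\{\mu<0\}$ shrink the negative part in the same way, and on $\{\mu=0\}$ put $X'=\bar X$. Then $\E(X'|\calG)=0$, $|X'|\le b$ and $\E((\bar X-X')^2|\calG)\le b|\mu|$. Hence
\[
\E(X-X')^2\le2\E(|X|-b)_+^2+2b\,\E(|X|-b)_+\le2\E(X^2-b^2)_+.
\]

(b) The second bound is the maximal Azuma--Hoeffding inequality. For the first, we use the Skorokhod embedding for martingales \cite[Theorem A.1]{HH}. It represents $M_i$ as a Brownian motion evaluated at random times $0=\tau_0\le\tau_1\le\cdots$. The increments of $(\tau_i)$ have conditional means at most $1$ and second moments bounded by an absolute constant. By Chebyshev's inequality, $\pr(\tau_j>j+j^{3/4})\le Cj^{-1/2}$. The reflection principle then bounds the probability in question by $2\Psi(z(1+j^{-1/4})^{-1/2})+Cj^{-1/2}$.
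\end{proof}

\begin{Lemma}\label{l.sub}
Let $y$ be as in Lemma \ref{l.profile}, and let $a<h_0<h_1$ with $y(h_0)>0$. There is $C_1$ such that, for all $h\ge h_1$ and $\lambda>0$ with $C_1\lambda^2h\le1$,
\[
\pr\Bigl(H>h_0,\ y(H)+\lambda q(H)\varepsilon\ge y(h)\bigl(1+\tfrac12\lambda^2-C_1\lambda^4h\bigr)\Bigr)\ge e^{-h},
\]
where $\varepsilon$ is independent of $H$.
\end{Lemma}

\begin{proof}
By (\ref{theta}) and (A2), $q'\le Cy'$ on $[h_0,\infty)$, and $\rho:=\lambda q(h)/y'(h)\le C\lambda\sqrt h$. Taking $C_1$ large, we may thus assume that $\rho$ is small and that both functions $y\pm\lambda q$ increase on $[h_0,\infty)$.

For $r$ in a small fixed neighborhood of $0$, put $F(r)=y(h-\log(1+r))$ and $B(r)=q(h-\log(1+r))$. Below, $y,q,m$ and their derivatives are evaluated at $h$. By (\ref{der}) and (A1), the first four derivatives of $F$ are $O(y')$ and the first three derivatives of $B$ are $O(q)$, uniformly in $h\ge h_1$. Hence
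\[
F(-r)-F(r)=2ry'\bigl(1+O(r^2)\bigr),\qquad B(r)+B(-r)=2q\bigl(1+O(r^2)\bigr).
\]
By continuity, there is $r=\rho(1+O(\rho^2))$ such that
\[
F(r)+\lambda B(r)=F(-r)-\lambda B(-r)=:z.
\]
The event
\[
\{\varepsilon=1,\ H\ge h-\log(1+r)\}\cup\{\varepsilon=-1,\ H\ge h-\log(1-r)\}
\]
has probability $e^{-h}$. On this event, $H>h_0$ and $y(H)+\lambda q(H)\varepsilon\ge z$.

Now average the two expressions for $z$. Since $F''(0)=y'+y''$, $B'(0)=-q'$ and $m=q^2/y'$, we get
\[
z=y+\tfrac12\rho^2(y'+y'')-\lambda\rho q'+O(\rho^4y')=y+\tfrac12\lambda^2(m-m')+O(\rho^4y').
\]
It remains to note that $m-m'=y$ and $\rho^4y'=\lambda^4\theta^2q^2m\le C\lambda^4hy$.
\end{proof}

\begin{Lemma}\label{l.constr}
Let $\xi=q_0(H)$. There are constants $a$, $h_1>a$ and $C_2$ with the following property, where $y$ is the function of Lemma \ref{l.profile} for this $a$. For all $n\ge2$ and $\ell\ge h_1$, there exist $S\in\calM_n(\xi)$ and an $\calF_n$-measurable standard exponential variable $H_n$ such that
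\[
S_n\ge\sqrt{(n-C_2\ell\log n)_+}\;y(H_n)-y(\ell)\qquad\text{a.s. on }\{h_1\le H_n<\ell\}.
\]
\end{Lemma}

\begin{proof}
We use martingales with increments
\begin{equation}\label{rank}
X_{i+1}=\sqrt{\eta_i}\,q_0(H_i)\,\varepsilon_{i+1}.
\end{equation}
Here $\eta_i\in(0,1]$ are constants, $H_i$ is $\calF_i$-measurable and standard exponential, and $\varepsilon_{i+1}$ is independent of $\calF_i$. Every such martingale belongs to $\calM_n(\xi)$.

\emph{Choice of constants.} Let $\sigma_i^2=\eta_0+\dots+\eta_{i-1}$. Then $\E S_i^2=\sigma_i^2\E\xi^2$, and $\E S_i^4\le C\sigma_i^4$ by the Burkholder and Minkowski inequalities. H\"older's inequality gives $\E(S_i)_+=\frac12\E|S_i|\ge c\sigma_i$. By the Paley--Zygmund inequality, there are $c_0>0$ and $a\ge a_0$, depending only on $q_0$, such that
\begin{equation}\label{PZ}
\pr(S_i\ge c_0\sigma_i)\ge e^{-a}\qquad\text{for all } i\ge0.
\end{equation}
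Take $y$ for this $a$, and define $h_0,h_1$ by $y(h_0)=c_0/2$ and $y(h_1)=c_0$. With $C_1$ from Lemma \ref{l.sub}, set
\[
K=4C_1\ell,\qquad t_0=1,\qquad t_{i+1}=t_i+\frac{t_i}{t_i+2K},\qquad\eta_i=\frac{t_i}{t_i+K}.
\]
Then $t_i\le1+\sigma_i^2\le i+1$. Since $\log(1+w)\ge w/2$ on $[0,1]$, the quantity $t_i+4K\log t_i$ increases by at least $1$ at each step. Hence $t_n\ge n-C_2\ell\log n$.

\emph{Construction.} Let $\Omega_0\in\calF_0$ be an event of probability $e^{-\ell}$. Put $\widehat S_i=+\infty$ on $\Omega_0$ and $\widehat S_i=S_i+y(\ell)$ elsewhere. Let $F_i$ be the distribution function of $\widehat S_i$, and let $\zeta_i$ be a new independent uniform variable on $(0,1)$, which we include in $\calF_i$. Define $H_i$ by
\[
1-e^{-H_i}=(1-\zeta_i)F_i(\widehat S_i-)+\zeta_iF_i(\widehat S_i),
\]
and then define $X_{i+1}$ by (\ref{rank}). By the properties of the distributional transform \cite{Rus}, $H_i$ is standard exponential and $\widehat S_i$ is a.s.\ a non-decreasing function of $H_i$. In particular, $\Omega_0=\{H_i>\ell\}$ a.s.

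\emph{Induction.} We claim that, for every $i$,
\begin{equation}\label{ind}
\pr\bigl(\widehat S_i\ge\sqrt{t_i}\,y(h)\bigr)\ge e^{-h}\qquad\text{for all } h\ge h_0.
\end{equation}
Since $\widehat S_i$ is monotone in $H_i$ and $y$ is continuous, (\ref{ind}) implies
\begin{equation}\label{ind2}
\widehat S_i\ge\sqrt{t_i}\,y(H_i)\qquad\text{a.s. on }\{H_i>h_0\}.
\end{equation}
For $i=n$, this gives the lemma.

For $h\ge\ell$, (\ref{ind}) holds because of $\Omega_0$. For $h\le h_1$, it follows from (\ref{PZ}), since $\sqrt{t_i}\,y(h)\le c_0(\sigma_i+1)\le c_0\sigma_i+y(\ell)$. For $i=0$ and $h\le\ell$, it holds because $\widehat S_0\ge y(\ell)$.

Suppose now that (\ref{ind}) holds for some $i$, and let $h\in[h_1,\ell]$. Put $\lambda^2=\eta_i/t_i=1/(t_i+K)$, so that $C_1\lambda^2h\le1/4$. By (\ref{ind2}),
\[
\widehat S_{i+1}\ge\sqrt{t_i}\,\bigl(y(H_i)+\lambda q(H_i)\varepsilon_{i+1}\bigr)\qquad\text{a.s. on }\{H_i>h_0\}.
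\]
Moreover,
\[
\bigl(1+\tfrac12\lambda^2-C_1\lambda^4h\bigr)^2\ge1+\frac{t_i+K/2}{(t_i+K)^2}\ge1+\frac1{t_i+2K}=\frac{t_{i+1}}{t_i}.
\]
So Lemma \ref{l.sub} gives (\ref{ind}) for $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
In the upper bounds, $y$ corresponds to $a=0$. In the lower bounds, it is the function from Lemma \ref{l.constr}. In both cases, define $h$ by $y(h)=u$ and write $\theta=\theta(h)$. By (\ref{shift}), $h=I(u)+\kappa+o(1)$ as $u\to\infty$.

\emph{Part \textup{(i)}.} We may assume that $u$ is large and that $S$ is stopped when it reaches $u\sqrt n$. By Markov's inequality, Lemma \ref{l.comp} with $s=0$, and (\ref{tails}),
\[
\pr(S_n\ge u\sqrt n)\le\frac{\theta^2}{n}\,\E\bigl(S_n-(u-1/\theta)\sqrt n\bigr)_+^2\le C\theta^2d(u-1/\theta)\le Ce^{-h}.
\]

\emph{Part \textup{(iii)}.} Let $\ell\ge2h$ be such that $\ell\log n=o(n)$ and $y(\ell)=o(u\sqrt n)$. Under the assumption of (iii), one can take $\ell=2h$. The function $y$ is regularly varying with index $(\alpha+2)/(2\alpha)$. Hence, for fixed $\delta\in(0,1)$ and large $n,u$, the martingale of Lemma \ref{l.constr} satisfies $S_n\ge u\sqrt n$ on $\{(1+\delta)h\le H_n<\ell\}$. Therefore
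\begin{equation}\label{loglower}
\pr(S_n\ge u\sqrt n)\ge\exp\bigl(-I(u)(1+o(1))\bigr).
\end{equation}
Together with (i), this proves (iii).

\emph{Part \textup{(ii)}: notation.} We have to show that $e^h\Pi_n(u)\to2$. The factor $2$ comes from the last few steps, which we treat separately. Fix $A\ge1$ and put
\[
j=\Bigl\lceil\frac{A^2n}{\theta^2q^2(h)}\Bigr\rceil,\qquad N=n-j,\qquad Z=\theta\Bigl(u-\frac{S_N}{\sqrt n}\Bigr).
\]
By (\ref{theta}), $j$ is of order $n/h$. Thus $j\to\infty$, $j=o(n)$ and $h\log n=o(j)$. Also $\theta uj/n\to A^2$. Hence, if $t=N+o(j)$, then for each fixed $r$,
\begin{equation}\label{level}
(u-r/\theta)\sqrt{n/t}=y\bigl(h+A^2/2-r+o(1)\bigr).
\end{equation}

\emph{Part \textup{(ii)}: lower bound.} Apply Lemma \ref{l.constr} with $N$ in place of $n$ and $\ell=2h$. We have $\ell\log N=o(j)$ and $\theta y(\ell)/\sqrt n=O(h/\sqrt n)\to0$. By (\ref{level}), $Z\le r$ a.s.\ on an event of the form $\{h+A^2/2-r+o(1)\le H_N<2h\}$. Writing $\Omega_1=\{H_N>h-\sqrt h\}$, we conclude that
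\begin{equation}\label{low}
\liminf e^h\,\pr\bigl(\{Z\le r\}\cap\Omega_1\bigr)\ge e^{r-A^2/2},\qquad r\in\R.
\end{equation}

Continue the martingale with $X_i=q(h-\sqrt h)\mathbf 1_{\Omega_1}\varepsilon_i$ for $N<i\le n$. These increments satisfy (\ref{dom}), because $|X_i|\le q_0(H_N)$ for large $h$. Since $q(h-\sqrt h)\sim q(h)$, Donsker's theorem shows that
\[
M:=\frac{\theta\,q(h-\sqrt h)}{\sqrt n}\max_{0\le i\le j}(\varepsilon_{N+1}+\dots+\varepsilon_{N+i})
\]
converges in law to $A|\calN|$. The variable $M$ is independent of $\calF_N$, and the martingale reaches $u\sqrt n$ on $\{Z\le M\}\cap\Omega_1$. By (\ref{low}), monotonicity in $r$ and Fatou's lemma,
\[
\liminf e^h\,\Pi_n(u)\ge\E e^{A|\calN|-A^2/2}=2\bigl(1-\Psi(A)\bigr).
\]
The right-hand side tends to $2$ as $A\to\infty$.

\emph{Part \textup{(ii)}: upper bound.} All the estimates below are uniform in $S\in\calM_n(\xi)$. Apply Lemma \ref{l.comp} to $S_N$, with $s=\lfloor\sqrt j\rfloor$ and $k=(u-r/\theta)\sqrt n$. By (\ref{level}) and (\ref{tails}), for each fixed $r$,
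\begin{equation}\label{up1}
\limsup\tfrac12e^h\,\E(r-Z)_+^2\le e^{r-A^2/2}.
\end{equation}

We also need a bound that is uniform in $r\ge0$. Let $y(h')=u-r/\theta$. By (\ref{theta}), $y'$ is comparable to $1/\theta$ on $[h/2,h]$, so
\[
r=\theta\int_{h'}^hy'(w)\,dw\ge c\min(h-h',h/2)\ge\tfrac c2(h-h').
\]
Thus $T(u-r/\theta)\le e^{-h+Cr}$. Integrating twice in $r$ and using (\ref{tails}), we get $\theta^2d(u-r/\theta)\le Ce^{-h+Cr}$. Since $N+s\le n$ and $W$ increases in $t$, Lemma \ref{l.comp} gives
\begin{equation}\label{up2}
e^h\,\E(r-Z)_+^2\le Ce^{Cr},\qquad e^h\,\pr(Z\le r)\le Ce^{Cr},\qquad r\ge0.
\end{equation}

For $N<i\le n$, split $X_i=X_i'+X_i''$ by Lemma \ref{l.trunc}(a), with $\calG=\calF_{i-1}$ and $b=q(h+\sqrt h)\sim q(h)$. Let $M'$ and $M''$ be the maxima of the partial sums of $\theta X_i'/\sqrt n$ and of $\theta X_i''/\sqrt n$, respectively. Then
\begin{align*}
\pr\Bigl(\max_{k\le n}S_k\ge u\sqrt n\Bigr)
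&\le\pr\Bigl(\max_{k\le N}S_k\ge(u-A/\theta)\sqrt n\Bigr)+\pr(M''\ge1/h)\\
&\quad+\pr(Z>A,\ M'\ge Z-1/h)\\
&=:P_1+P_2+P_3.
\end{align*}

\emph{Term $P_1$.} By Doob's inequality, $P_1\le\E(A+1-Z)_+^2$. So (\ref{up1}) gives
\[
\limsup e^hP_1\le2e^{A+1-A^2/2}.
\]

\emph{Term $P_2$.} By Doob's inequality, Lemma \ref{l.trunc}(a) and (\ref{tails}),
\[
P_2\le\frac{2h^2\theta^2j}{n}\,R(h+\sqrt h)\le CA^2h^2e^{-h-\sqrt h}=o(e^{-h}).
\]

\emph{Term $P_3$.} We have $\theta b\sqrt{j/n}\to A$. Apply Lemma \ref{l.trunc}(b) conditionally on $\calF_N$. Uniformly on $\{Z>A\}$,
\[
\pr(M'\ge Z-1/h\,|\,\calF_N)\le\min\bigl(2\Psi(Z/A)+o(1),\ e^{-Z^2/(4A^2)}\bigr)\le2\Psi(Z/A)+o(1)\,e^{-Z^2/(8A^2)}.
\]
By (\ref{up2}), the last term contributes $o(e^{-h})$ to $P_3$. Let $\varphi$ be the density of $\calN$. For $z\ge A$, Taylor's formula gives
\[
2\Psi(z/A)=\int_A^\infty\tfrac12(r-z)_+^2\,\nu(r)\,dr,\qquad\nu(r)=\frac2{A^3}\Bigl(\frac{r^2}{A^2}-1\Bigr)\varphi\Bigl(\frac rA\Bigr),
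\]
and $\nu\ge0$ on $[A,\infty)$. By (\ref{up1}), (\ref{up2}) and dominated convergence,
\[
\limsup e^hP_3\le\int_A^\infty e^{r-A^2/2}\nu(r)\,dr\le\frac2{A^2}\,\E\bigl(\calN^2e^{A\calN-A^2/2}\bigr)=2+\frac2{A^2}.
\]

Adding the three estimates and letting $A\to\infty$, we obtain $\limsup e^h\Pi_n(u)\le2$.
\end{proof}

\subsection{Proof of Corollary \ref{cor.exact}}\label{s.cor}

Put $w(h)=h+\frac\gamma\alpha\log(h/\beta)+\log D$. Let $q$ be a smooth, positive and non-decreasing function that equals $(w(h)/\beta)^{1/\alpha}$ for large $h$. Then (A1) and (A2) hold. The identity
\begin{equation}\label{eh}
e^{-h}=D(h/\beta)^{\gamma/\alpha}e^{-w(h)}
\end{equation}
shows that $q(H)\in\calW(\alpha,\beta,\gamma,D)$, which gives (A3). Since $1=w'(h)-\gamma/(\alpha h)$, we have
\[
\beta^{2/\alpha}V(h)=\frac{\alpha}{\alpha+2}\,w(h)^{1+2/\alpha}-\Bigl(\frac\gamma2+o(1)\Bigr)w(h)^{2/\alpha}
=\frac{\alpha}{\alpha+2}\Bigl(w(h)-\frac\gamma2+o(1)\Bigr)^{1+2/\alpha}.
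\]
Hence $w(I(u))=\tb u^{\ta}+\gamma/2+o(1)$ and $I(u)\sim\tb u^{\ta}$. Taking $h=I(u)$ in (\ref{eh}), we find
\[
e^{-I(u)}\sim De^{-\gamma/2}\Bigl(\frac{(\alpha+2)u^2}{2\alpha\beta}\Bigr)^{\gamma/(\alpha+2)}\exp(-\tb u^{\ta}).
\]
All three assertions now follow from Theorem \ref{th.main}.\qed

\end{document}
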